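\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Closed Forms for the Feedback Capacity of ARMA Gaussian Channels: A Complete Classification by Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim expressed the feedback capacity of a Gaussian channel with first-order autoregressive moving-average (ARMA) noise through a quartic equation. For general noise of higher order, the capacity is known as the value of an optimization problem or through a system of polynomial equations. In this paper, we determine exactly which orders admit a closed form, where radicals, exponentials, logarithms and indefinite integrals are all allowed. The power needed for a given rate has a closed form for every ARMA($p,q$) channel if and only if $(p,q)\le(2,2)$ or $(p,q)\le(1,3)$, and in these cases one equation of degree at most four suffices. The capacity as a function of the power has a closed form for every ARMA($p,q$) channel if and only if $(p,q)\le(1,1)$. Furthermore, for generic ARMA($k,k$) noise, at rates where the optimal scheme has order $k$, we prove that the power is an algebraic function of $e^{-R}$ of degree exactly $(3^k-1)/2$, with the full symmetric group as its monodromy group.
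\end{abstract}

\section{Introduction}

We study the Gaussian channel with noiseless feedback
\begin{equation}\label{channel}
Y_i=X_i(M,Y_1^{i-1})+Z_i,\qquad i=1,2,\dots,
\end{equation}
in which the message $M$ is independent of the zero-mean stationary Gaussian noise $\{Z_i\}$ and the input has average power at most $P$. The noise has spectral density $|H(e^{i\theta})|^2$, where
$$
H(z)=\frac{N(z)}{Q(z)}=1+h_1z+h_2z^2+\cdots,
$$
and $N,Q$ are real polynomials with $N(0)=Q(0)=1$ and no zeros in the closed unit disk. The normalization $H(0)=1$ only fixes the unit of power. Let $\A(p,q)$ be the family of such channels with $\deg Q\le p$ and $\deg N\le q$, viewed as an open subset of $\mathbb R^{p+q}$. Orders are compared coordinatewise, and ARMA($k$) means $p=q=k$. The feedback capacity $C_{FB}(P)$, measured in nats, increases continuously from $0$ to $\infty$. Its inverse, the power needed for rate $R$, is denoted by $P_{FB}(R)$.

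The search for a formula for $C_{FB}$ goes back to Butman's work on autoregressive noise~\cite{bu69,bu76}. Cover and Pombra~\cite{cp} expressed the capacity as a limit of finite-block problems, and Kim~\cite{kim} turned this limit into the following variational problem. Throughout, integrals and norms are taken over the unit circle with normalized measure.

\begin{thm}[Theorem 3.2 of~\cite{kim}, in the variable $C$ of~\cite{lh}]\label{kim1}
$$
C_{FB}(P)=\sup\frac12\int\log\left(S_V+|C+H|^2\right),
$$
where the supremum is over even spectral densities $S_V\ge0$ and functions $C\in z\HH$ with real coefficients such that $\int S_V+\|C\|^2\le P$.
\end{thm}

For first-order noise, Kim solved this problem and confirmed a conjecture of Yang, Kav\v{c}i\'c and Tatikonda~\cite{ykt}.

\begin{thm}[Theorem 5.3 of~\cite{kim}]\label{kim2}
If $H(z)=(1+\alpha z)/(1+\beta z)$, then $C_{FB}(P)=-\log|x|$, where $x\in(-1,1)$ satisfies $(\alpha-\beta)x\le0$ and
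\begin{equation}\label{quartic}
P=\frac{(1-x^2)(1+\alpha x)^2}{x^2(1+\beta x)^2}.
\end{equation}
\end{thm}

A gap in the original proof was pointed out by Derpich and \O stergaard~\cite{do} and has since been closed~\cite{fs,sxh}. It does not affect Theorem~\ref{kim1}, on which our proofs are based.

Theorem~\ref{kim2} is explicit in both directions. It displays the power as a function of the rate, and since (\ref{quartic}) is a quartic equation, it also gives the rate as a function of the power. Liu and Han~\cite{lh} took up the question of extending it to ARMA($k$) noise. They reduced the problem to a system of polynomial equations, and reported that solving the system takes minutes for $k=2$ and days for $k=3$. Gattami~\cite{ga} and Sabag, Kostina and Hassibi~\cite{skh} then expressed the capacity by finite-dimensional convex programs, which settled its numerical evaluation. More recently, Su, Han and Shamai~\cite{shs} analyzed second-order Schalkwijk--Kailath schemes, and Su and Han~\cite{sh} showed that a scheme of order at most $\max\{p,q\}$ is optimal and computed its power by interpolation. These general characterizations all leave an optimization problem or a system of equations to be solved.

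In this paper, we determine when that last step can be carried out in closed form. A closed form may use arbitrary constants, arithmetic operations, radicals, exponentials, logarithms and indefinite integrals, and it may be given piecewise; see Definition~\ref{closed}.

\begin{thm}\label{main}
a) $C_{FB}(P)$ has a closed form for every channel in $\A(p,q)$ if and only if $(p,q)\le(1,1)$.

b) $P_{FB}(R)$ has a closed form for every channel in $\A(p,q)$ if and only if $(p,q)\le(2,2)$ or $(p,q)\le(1,3)$.

In the positive cases, each piece requires one polynomial equation of degree at most four. In the negative cases, the channels without a closed form include a nonempty open subset of $\A(p,q)$.
\end{thm}

Thus a formula for the power like (\ref{quartic}) exists for all second-order noise and for third-order moving-average noise. No such formula exists for third-order autoregressive noise, even if it may be chosen separately for each channel.

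Galois groups have served as obstructions in other optimization problems; see Bajaj~\cite{ba} and, for a recent example, Kalra and Kocharovsky~\cite{kk}. The algebraic degree of a generic semidefinite program is also known~\cite{nrs}, but the programs in~\cite{ga,skh} are structured, so that result does not apply to them. We know of no earlier lower bound of this kind for Gaussian feedback capacity.

The paper is organized as follows. Section~\ref{prelim} collects the facts we need from interpolation theory and Galois theory. Section~\ref{results} contains the main results:
\begin{itemize}
\item In Section~\ref{blaschke}, we express $P_{FB}$ as a minimum over Blaschke products and find open sets of channels on which the minimizer has a prescribed degree.
\item In Sections~\ref{positive} and~\ref{negative}, we prove the two halves of Theorem~\ref{main}; see Theorems~\ref{yes} and~\ref{no}.
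\item In Section~\ref{degree}, we show that when the minimizer has degree $k$, the power for generic ARMA($k$) noise has algebraic degree $(3^k-1)/2=1,4,13,40,\dots$. For $k\ge3$, it cannot be obtained by solving any succession of equations of smaller degree; see Theorem~\ref{deg}.
\end{itemize}
Section~\ref{examples} works out the second-order formulas. Two algebraic lemmas are proved in the appendices.

\section{Mathematical Preliminaries}\label{prelim}

Let $\D$ be the open unit disk and $\HH$ its Hardy space. A function is called \emph{real} if its Taylor coefficients are real. For real $f,g\in\HH$ we have $\ip fg=\sum_n f_ng_n$. A \emph{Schur function} is an analytic function on $\D$ bounded by $1$. Up to sign, a real Blaschke product of degree $l$ has the form
\begin{equation}\label{AA}
b=A/A^\#,\qquad A^\#(z)=z^lA(1/z),
\end{equation}
where $A$ is a real monic polynomial of degree $l$ with all its zeros in $\D$. We use the Nevanlinna--Pick theorem in the following form.

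\begin{thm}[\cite{gar,sa}]\label{pick}
Fix $k+1$ points of $\D$, counted with multiplicity. If a Schur function $b$ is not a Blaschke product of degree at most $k$, then some analytic function of supremum norm less than $1$ agrees with $b$ at these points, to the given multiplicities.
\end{thm}

Next, we recall Liouville's notion of a closed form.

\begin{defn}\label{closed}
A germ of a function of $s$ is \emph{expressible by quadratures} if it belongs to the last member of a tower $\mathbb C(s)=K_0\subset\dots\subset K_m$ of fields of meromorphic germs, where $K_i=K_{i-1}(y_i)$ and either $y_i'$ or $y_i'/y_i$ lies in $K_{i-1}$. A function on an interval \emph{has a closed form} if its germs at all but finitely many points are expressible by quadratures.
\end{defn}

Radicals, exponentials and logarithms are all steps of this kind. In particular, the substitution $r=e^{-R}$ does not affect the existence of a closed form.

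The \emph{monodromy group} of an algebraic function is the group of permutations of its branches induced by analytic continuation. It is the Galois group over $\mathbb C(s)$ of the minimal polynomial.

\begin{thm}[see~\cite{kh}]\label{liouville}
If a germ of an algebraic function is expressible by quadratures, then its monodromy group is solvable. If the monodromy group is $S_d$ with $d\ge5$, then the germ remains inexpressible when the tower may also contain algebraic steps of degree less than $d$.
\end{thm}

We call a parameter vector $\vartheta$ \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. Almost every vector is generic. The following facts are standard~\cite{dm,la}.

\begin{lem}\label{galois}
Let $E(a,s,\vartheta)$ be a polynomial with rational coefficients, of degree $n$ in $a$, and let $\mathcal G$ be its Galois group over $\mathbb Q(s,\vartheta)$.
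\begin{enumerate}
\item[i)] If a specialization of $(s,\vartheta)$ gives a separable polynomial of degree $n$, then its Galois group embeds in $\mathcal G$ as a permutation group.
\item[ii)] For generic $\vartheta$, the monodromy group of the roots as functions of $s$ is the Galois group over $\overline{\mathbb Q(\vartheta)}(s)$, which is a normal subgroup of $\mathcal G$.
\item[iii)] A nontrivial normal subgroup of a primitive permutation group is transitive. If a primitive group has a nontrivial solvable normal subgroup, then its degree is a prime power. If moreover the degree is prime, then only the identity fixes two points.
\end{enumerate}
\end{lem}

Finally, unsolvability survives small perturbations, even those that create new branches.

\begin{lem}\label{stable}
Let $f(a,s,\vartheta)$ and $g(a,s,\vartheta)$ be rational functions. Let $a_1(s),\dots,a_n(s)$ be all the branches near $s_1$ of an algebraic function with unsolvable monodromy group. Suppose that, at the points $(a_i(s),s,\vartheta_1)$, the functions $f,g$ are holomorphic, $f=0$ and $\partial_af\ne0$. Suppose also that the germs $g(a_i(s),s,\vartheta_1)$ are distinct. For $\vartheta$ near $\vartheta_1$, let $a_i^\vartheta(s)$ be the nearby solution of $f=0$. Then no germ of $g(a_i^\vartheta(s),s,\vartheta)$ is expressible by quadratures.
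\end{lem}

\begin{proof}
Choose finitely many loops that generate the monodromy group and along which the branches are finite, $f,g$ are holomorphic and $\partial_af\ne0$. By compactness and the implicit function theorem, for $\vartheta$ near $\vartheta_1$ these loops permute the $a_i^\vartheta$ exactly as they permute the $a_i$. The germs $g(a_i^\vartheta(s),s,\vartheta)$ are still distinct, and they are branches of one algebraic function. Hence a subgroup of its monodromy group maps onto an unsolvable group, and Theorem~\ref{liouville} applies.
\end{proof}

\section{Main Results}\label{results}

\subsection{Optimal Blaschke Products}\label{blaschke}

Write $\Pi(r)=P_{FB}(-\log r)$ for $0<r<1$. For a real Schur function $b$ with $x=b(0)\ne0$, define
\begin{align}
U_b(z)&=\frac1x+\sum_{n\ge1}\ip H{z^nb}z^n,\nonumber\\
J(b)&=\|H\|^2+\frac1{x^2}-\frac2x\ip Hb-\sum_{n\ge1}\ip H{z^nb}^2.\label{J}
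\end{align}
Note that $J(-b)=J(b)$. Completing the square in each coefficient gives
\begin{equation}\label{square}
J(b)=\min\left\{\|U\|^2-2\ip H{bU}+\|H\|^2:\ U\in\HH\text{ real},\ U(0)=1/x\right\},
\end{equation}
with unique minimizer $U_b$. If $b$ is a Blaschke product, then $J(b)$ is the least value of $\|C\|^2$ over all $C\in z\HH$ such that $b$ divides $C+H$. It is attained at $C=bU_b-H$.

The next lemma is a form of the finite-order theorem in~\cite{kim,sh}, where the degree of $b$ is the order of the Schalkwijk--Kailath scheme. We include a short proof, which uses Schur functions as in~\cite{sxh}.

\begin{lem}\label{reduction}
Let $H\in\A(k,k)$ with $k\ge1$. Then $\Pi(r)$ is the minimum of $J(b)$ over real Blaschke products $b$ with $\deg b\le k$ and $|b(0)|=r$. For every minimizer, $U_b$ has no zeros in $\D$.
\end{lem}

\begin{proof}
For such a product $b$, the choice $S_V=0$, $C=bU_b-H$ has power $J(b)$. By Jensen's formula, its rate is $\int\log|U_b|\ge-\log r$, with strict inequality if $U_b$ has a zero in $\D$. Hence $\Pi(r)\le J(b)$, strictly so in the latter case.

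Conversely, let $(S_V,C)$ be feasible at power $\Pi(r)$, with rate $-\log r'$. Let $U$ be the outer function with $|U|^2=S_V+|C+H|^2$ and $U(0)=1/r'$. Then $b=(C+H)/U$ is a real Schur function with $b(0)=r'$, and by (\ref{square}),
$$
J(b)\le\|U\|^2-2\ip H{bU}+\|H\|^2=\int S_V+\|C\|^2\le\Pi(r).
$$
By Theorem~\ref{kim1}, we may let $r'\to r$. Pass to a locally uniform limit of the functions $b$. Since $h_n$ decays exponentially, the limit satisfies $b(0)=r$ and $J(b)\le\Pi(r)$.

The polynomial $\Theta(z)=z^{k+1}Q(1/z)$ has $k+1$ zeros in $\D$, one of which is $0$, and $H$ is orthogonal to $\Theta\HH$. So $J(b)$ depends only on the remainder of $b$ modulo $\Theta$. The remainders of real Schur functions with $b(0)=r$ form a compact convex set on which $J$ is concave. The minimum is therefore attained at an extreme point.

If the corresponding $b$ were not a Blaschke product of degree at most $k$, Theorem~\ref{pick} would give a function of norm less than $1$ with the same remainder. After making this function real by symmetrization, we could add $\pm\varepsilon z$ to it, contradicting extremality.
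\end{proof}

We will refer to the minimizers in Lemma~\ref{reduction} as \emph{optimal}. The following criterion is the sufficiency argument of~\cite{kim,lh}, with a strict inequality.

\begin{lem}\label{certificate}
Let $b$ be a real finite Blaschke product with $|b(0)|=r$, and put $F=bU_b$ and $C=F-H$. Suppose that $U_b$ has no zeros in $\overline\D$ and that, for some $\lambda$,
\begin{equation}\label{kkt}
0<\lambda<\min_{|z|=1}|F(z)|^2,\qquad \lambda/F-\overline C\in\HH.
\end{equation}
Then $b$ and $-b$ are the only optimal Blaschke products.
\end{lem}

\begin{proof}
Let $\tilde b$ be optimal, $\tilde F=\tilde bU_{\tilde b}$ and $\Delta=\tilde F-F\in z\HH$. By (\ref{kkt}), $\int\Delta\overline C=\lambda\int\Delta/F$. Thus
$$
0\ge J(\tilde b)-J(b)=\int|\Delta|^2\left(1-\frac\lambda{|F|^2}\right)+\lambda\int\left(\frac{|\tilde F|^2}{|F|^2}-1\right).
$$
The last integral is at least $\int\log|\tilde F/F|^2$, which is nonnegative by Jensen's formula. Hence $\tilde F=F$. So $\tilde b$ divides $b$, and $|\tilde b(0)|=|b(0)|$ forces $\tilde b=\pm b$.
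\end{proof}

\begin{lem}\label{open}
Let $H_1=1+\sum_{n\ge1} h_nz^n$ be an ARMA channel with $|h_1|>2\sum_{n\ge2}|h_n|$, and suppose that $H_0(z)=H_1(z^l)$ belongs to $\A(p,q)$. Then there is $r_0\in(0,1)$ with the following property. For all $(H,r)$ near $(H_0,r_0)$ in $\A(p,q)\times(0,1)$, the optimal product (\ref{AA}) is unique, has degree $l$, and depends continuously on $(H,r)$.
\end{lem}

\begin{proof}
First consider any channel $H$ and any real Blaschke product $b$ with distinct nonzero zeros $x_1,\dots,x_l$. The least-norm interpolant is a combination of reproducing kernels:
$$
C(z)=\sum_i\frac{y_iz}{1-x_iz},\qquad \sum_j\frac{y_j}{1-x_ix_j}=-\frac{H(x_i)}{x_i}.
$$
On the circle, $\overline C=\sum_iy_i/(z-x_i)$. If $U_b$ has no zeros in $\overline\D$, comparing residues shows that the second condition in (\ref{kkt}) is equivalent to
\begin{equation}\label{residue}
y_iF'(x_i)=\lambda,\qquad i=1,\dots,l.
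\end{equation}
Moreover, $J(b)$ is the stationary value in $y$ of
$$
-2\sum_i\frac{y_iH(x_i)}{x_i}-\sum_{i,j}\frac{y_iy_j}{1-x_ix_j}.
$$
Differentiating gives $x_i\,\partial J/\partial x_i=-2y_iF'(x_i)$. So (\ref{residue}) holds for some real $\lambda$ whenever $b$ is a critical point of $J$ among real products of degree $l$ with $b(0)$ fixed.

Now take $H=H_1$ and $b=(x-z)/(1-xz)$. As $x\to0$, uniformly on $\overline\D$,
$$
U_b=\frac1x-\sum_{n\ge1}h_{n+1}z^n+O(x),\qquad
\lambda=\frac{H_1(x)U_b(x)}x=\frac1{x^2}+\frac{h_1}x+O(1).
$$
Hence, on the circle,
$$
|F|^2-\lambda=-\frac1x\Big(h_1+2\operatorname{Re}\sum_{n\ge1}h_{n+1}z^n\Big)+O(1).
$$
For small $x$ with $xh_1<0$, all the hypotheses of Lemma~\ref{certificate} hold. Fix such an $x$ and let $r_0=|x|$. The hypotheses are preserved when $z$ is replaced by $z^l$. Therefore $A_0=z^l-x$ gives the unique optimal product for $(H_0,r_0)$.

For $(H,r)$ near $(H_0,r_0)$, fix $A(0)=\pm r$ with the sign of $A_0(0)$. Minimize $J$ while the other non-leading coefficients of $A$ range over a fixed small closed ball around those of $A_0$. As $(H,r)\to(H_0,r_0)$, the minimizers tend to $A_0$. They are thus interior critical points and satisfy (\ref{residue}). The remaining hypotheses of Lemma~\ref{certificate} hold by continuity. So the minimizer in the ball is the unique optimal product, and uniqueness on a compact ball implies continuous dependence.
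\end{proof}

The hypothesis on $H_1$ holds for $(1+z/5)^m$ with $m=\pm1,\pm2$. These are the only cases we will use.

\subsection{Orders with a Closed Form}\label{positive}

Let $b=A/A^\#$ have degree $l$, and let $e$ be the polynomial of degree less than $l$ with $e\equiv H/z$ modulo $A$. Then $J(b)$ is the squared distance from $e$ to $b\HH$, that is,
$$
J(b)=\|e\|^2-\sum_{n\ge0}\ip e{z^nb}^2.
$$
For $A=z-x$, this equals
$$
\Phi_1(x)=\frac{(1-x^2)H(x)^2}{x^2}.
$$
For $A=z^2+az+x$, whose zeros lie in $\D$ exactly when $|x|<1$ and $|a|<1+x$, we have $b=x+(1-x)az+\cdots$. With $e=e_0+e_1z$, the value of $J(b)$ is
\begin{equation}\label{phi2}
\Phi_2(a,x)=(1-x^2)(e_0^2+e_1^2)-2x(1-x)ae_0e_1-(1-x)^2a^2e_1^2.
\end{equation}

Let $\vartheta$ be the vector of coefficients of $N$ and $Q$. Write $Q=\prod_{j=1}^p(1-\rho_jz)$, and let $D=\prod_j(1+a\rho_j+x\rho_j^2)$ be the resultant of $A$ and $Q$. Both $xDe_0$ and $xDe_1$ are polynomials in $(a,x,\vartheta)$ with integer coefficients. Hence so is
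\begin{equation}\label{E}
E(a,x,\vartheta)=x^2D^3\,\partial_a\Phi_2.
\end{equation}
An optimal product of degree two satisfies $E=0$.

\begin{lem}\label{count}
For $(p,q)=(2,2)$, $(1,3)$, $(3,0)$, $(2,3)$, $(0,4)$, the degree of $E$ in $a$ is at most $4$, $4$, $7$, $6$, $5$, respectively. In each case $\Phi_2$ has degree at most $6$ as a rational function of $a$.
\end{lem}

\begin{proof}
It suffices to treat the open set where the $\rho_j$ are real, distinct and nonzero. There $H$ is a polynomial of degree at most $m=\max\{q-p,0\}$ plus a combination of the kernels $1/(1-\rho_jz)$. By (\ref{J}), $\Phi_2$ is the sum of an affine function of $b_0,\dots,b_m$ and the $b(\rho_j)$, and a quadratic form in $b_0,\dots,b_{m-1}$ and the $b(\rho_j)$. The coefficients of both are independent of $a$.

The Taylor coefficient $b_i$ is a polynomial in $a$ of degree at most $i$, and $b(\rho_j)$ is a rational function of $a$ bounded at infinity. So $\Phi_2=O(a^{\max\{m,2m-2\}})$ as $a\to\infty$, and for $m=0$ we have $\partial_a\Phi_2=O(a^{-2})$. Both claims follow, since $D$ has degree $p$ in $a$ and $D^2\Phi_2$ is a polynomial in $a$.
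\end{proof}

\begin{thm}\label{yes}
Let $H\in\A(2,2)$ or $H\in\A(1,3)$. Then $(0,1)$ splits into finitely many intervals, on each of which $\Pi(r)$ solves an equation of degree at most four with coefficients polynomial in $r$. In particular, $P_{FB}$ has a closed form.
\end{thm}

\begin{proof}
Let $K=\mathbb Q(\vartheta)\subset\mathbb R$. We show that, for each $r$, the number $\Pi(r)$ has degree at most four over $K(r)$. This suffices. Indeed, $\Pi$ is semialgebraic by Lemma~\ref{reduction}, so it is analytic on each of finitely many open intervals that cover all but finitely many points. As $K$ is countable, on each interval one of the resulting equations holds at uncountably many points, and therefore identically.

Let $b$ be optimal. If $\deg b=1$, then $\Pi(r)=\Phi_1(\pm r)\in K(r)$. If $\deg b=2$, then by Lemma~\ref{count}, either $a$ has degree at most four over $K(r)$, or $E(\cdot,x,\vartheta)$ vanishes identically and $\Pi(r)=\Phi_2(0,x)\in K(r)$. This settles $\A(2,2)$.

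It remains to treat $\deg b=3$, with $Q=1-\rho z$ and $\deg N=3$. In this case
$$
H=1+h_1z+h_2z^2+\frac{h_3z^3}{1-\rho z},\qquad h_3-\rho h_2\ne0.
$$
Write $A=z^3+a_1z^2+a_2z+x$ and $\omega_n=\sum_{i\ge n}b_i\rho^{i-n}$, so that $b_n=\omega_n-\rho\omega_{n+1}$. Then
\begin{align*}
\ip Hb&=x+h_1b_1+h_2\omega_2+(h_3-\rho h_2)\omega_3,\\
\ip H{zb}&=h_1x+h_2b_1+h_3\omega_2,\qquad \ip H{z^2b}=h_2x+h_3\omega_1,\\
\ip H{z^nb}&=h_3\rho^{n-3}(x+\rho\omega_1),\qquad n\ge3.
\end{align*}
Thus $J(b)$ is a quadratic polynomial in $(\omega_1,\omega_2)$ plus a nonzero multiple of $\omega_3$. We replace $(\omega_1,\omega_2)$ by the affine coordinates
$$
s=\omega_2+x\omega_1,\qquad L=1-x^2-(1+x\rho)\omega_1.
$$
The function $\varphi=(b-x)/(z(1-xb))$ is a real Blaschke product of degree two, so
$$
L=\frac{(1-x^2)(1-\varphi(\rho))}{1+x\rho\varphi(\rho)}>0.
$$
We have $a_2=b_1+xa_1$ and
$$
\frac{b-x}z\,A^\#=b_1+\big((1-x^2)a_1-xb_1\big)z+(1-x^2)z^2.
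$$
Evaluating this identity at $z=\rho$, and comparing its coefficients of $z$, gives
\begin{align*}
a_1&=\frac{s(1-\rho^2+\rho^2L)}{(1+x\rho)L}-\rho(1+\omega_1),\\
\omega_3&=x^2\omega_1+\rho s\omega_1+L(1+\omega_1)-a_1s.
\end{align*}
Here we have divided by $\rho$; both formulas extend to $\rho=0$ by continuity. The first recovers $(a_1,a_2)$ smoothly from $(s,L)$, so $(s,L)$ are local coordinates on the products with $x$ fixed. The second shows that
$$
J=\Big(\alpha_1+\frac{\alpha_0}L\Big)s^2+(\alpha_2L+\alpha_3)s+g_0(L),\qquad
\alpha_0=\frac{2(h_3-\rho h_2)(1-\rho^2)}{x(1+x\rho)}\ne0,
$$
where $\deg g_0\le2$ and all coefficients lie in $K(r)$.

Both partial derivatives of $J$ vanish at the optimum. If $\alpha_1L+\alpha_0=0$, then $L\in K(r)$ and $\alpha_2L+\alpha_3=0$, so $J=g_0(L)\in K(r)$. Otherwise we eliminate $s$ and obtain $J=g(L)$ and $g'(L)=0$, where
\begin{equation}\label{cubic}
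g(L)=g_0(L)-\frac{L(\alpha_2L+\alpha_3)^2}{4(\alpha_1L+\alpha_0)}.
\end{equation}
The numerator of $g'$ has degree at most three. So either $g$ is a constant in $K(r)$, or $L$ has degree at most three over $K(r)$.
\end{proof}

The positive half of Theorem~\ref{main} a) is Kim's quartic (\ref{quartic}), which is the case $k=1$ of Lemma~\ref{reduction}.

\subsection{Orders without a Closed Form}\label{negative}

Every order not covered by Theorem~\ref{yes} is at least one of $(3,0)$, $(2,3)$ and $(0,4)$. For these three orders, the obstruction already appears among products of degree two.

\begin{lem}\label{three}
For $(p,q)=(3,0)$, $(2,3)$, $(0,4)$, the polynomial $E$ has degree $n=7,6,5$ in $a$, respectively. Its Galois group $\mathcal G$ over $\mathbb Q(x,\vartheta)$ is primitive and has no nontrivial solvable normal subgroup.
\end{lem}

\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

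To rule out formulas for individual channels, we must show that the group stays unsolvable when $x$ alone varies.

\begin{lem}\label{fixed}
For each of these three orders and generic $\vartheta$, the roots $a_1(x),\dots,a_n(x)$ of $E$ are the branches of one algebraic function with unsolvable monodromy group. None is identically a zero of $D$, and the functions $\Phi_2(a_i(x),x)$ are distinct.
\end{lem}

\begin{proof}
By Lemmas~\ref{galois} and~\ref{three}, the first claim follows once the monodromy group is shown to be nontrivial. Suppose that it is trivial, and put $K=\mathbb Q(\vartheta)$. Then the $a_i$ lie in $\overline K(x)$, and $\operatorname{Gal}(\overline K/K)$ permutes them transitively. It therefore also permutes their limits at $x=0$ transitively, as points of $\overline K\cup\{\infty\}$.

At $x=0$ we have $b=z(a+z)/(1+az)$, and $\ip Hb$ equals
$$
\Lambda(a)=h_1a+(1-a^2)\,\frac{H(-a)-1+h_1a}{a^2}.
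$$
By (\ref{J}) and (\ref{E}), $E/x$ tends to $-2Q(-a)^3\Lambda'(a)$ as $x\to0$. For the orders $(3,0)$ and $(2,3)$, $\Lambda$ has a simple pole at each zero of $Q(-a)$. So exactly $p$ of the $n$ roots tend to zeros of $Q(-a)$, where $0<p<n$. For the order $(0,4)$, $\Lambda'$ is a cubic, so exactly two of the five roots tend to infinity. In each case this contradicts transitivity.

Since $E$ is irreducible over $K(x)$ and $n>p$, it shares no root with $D$. Equality of the values $\Phi_2(a_i,x)$ is a $\mathcal G$-invariant equivalence relation, so by primitivity they are either distinct or all equal. If they all equaled $c$, then $\Phi_2-c$ would have $n\ge5$ multiple zeros. This is impossible for a nonconstant rational function of degree at most $6$.
\end{proof}

\begin{thm}\label{no}
a) If $(p,q)\not\le(1,1)$, then for every channel in some nonempty open subset of $\A(p,q)$ there is an interval on which no germ of $C_{FB}$ is expressible by quadratures.

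b) If $(p,q)\not\le(2,2)$ and $(p,q)\not\le(1,3)$, then the same holds for $P_{FB}$.
\end{thm}

\begin{proof}
a) The family $\A(p,q)$ contains one of the channels $H_1=(1+z/5)^{\pm2}$. For this channel,
$$
\Phi_1(x)=x^{-2}(1-x^2)(1+x/5)^{\pm4}.
$$
On the Riemann sphere, this function has degree six, zeros of multiplicities $4,1,1$, and poles of multiplicities $4,2$.

If the monodromy group of its inverse were imprimitive, L\"uroth's theorem would give $\Phi_1=f_1\circ f_2$ with rational $f_1,f_2$ and $\deg f_2\in\{2,3\}$. If $\deg f_2=2$, a M\"obius involution preserves $\Phi_1$. It must fix both poles and the fourfold zero, whereas an involution has only two fixed points. If $\deg f_2=3$, the fourfold zero forces $f_1$, which has degree two, to have a double zero. Then all zeros of $\Phi_1$ have even multiplicity, which is false. So the group is primitive of degree six, and it is unsolvable by Lemma~\ref{galois}.

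By Lemma~\ref{open} with $l=1$, for all channels near $H_1$ and all $P$ in some interval, $x=\pm e^{-C_{FB}(P)}$ is a continuously varying solution of $\Phi_1(x)=P$. Apply Lemma~\ref{stable} with $f=\Phi_1(a)-s$ and $g=a$, at a point of this interval that is not a critical value of $\Phi_1$.

b) Choose $(p',q')\le(p,q)$ among the three orders of Lemma~\ref{three}. The family $\A(p',q')$ contains one of the channels $H_0=(1+z^2/5)^{\pm1}$. By Lemma~\ref{open} with $l=2$, on a neighborhood of $(H_0,r_0)$ in $\A(p,q)\times(0,1)$ we have
$$
\Pi(r)=\Phi_2(a,x),\qquad\partial_a\Phi_2(a,x)=0,
$$
where $x=\pm r$ with a fixed sign and $a$ depends continuously on $(H,r)$.

In this neighborhood, choose a channel $\vartheta_1$ that is generic in $\A(p',q')$. Then choose $x_1$ at which the $n$ roots in Lemma~\ref{fixed} are finite, distinct and not zeros of $D$. Regard $f=\partial_a\Phi_2$ and $g=\Phi_2$ as rational functions on the larger family $\A(p,q)$; they are holomorphic wherever $xD\ne0$. By Lemma~\ref{fixed}, the hypotheses of Lemma~\ref{stable} hold. By continuity, the optimal $a$ coincides near $(\vartheta_1,x_1)$ with one of the branches $a_i^\vartheta(x)$, and the claim follows.
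\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Algebraic Degree for ARMA($k$) Gaussian Channels}\label{degree}

For a generic channel in $\A(k,k)$, write
$$
H(z)=c_0+\sum_{j=1}^k\frac{c_j}{1-\rho_jz},\qquad
\Psi(z)=z\prod_{j=1}^k\frac{z-\rho_j}{1-\rho_jz}.
$$
Set $\rho_0=0$ and $\beta_j=\Psi'(\rho_j)$ for $0\le j\le k$. For $1\le i,j\le k$, define
$$
\Gamma_{ij}=\frac{\rho_i\rho_j}{1-\rho_i\rho_j},\qquad\kappa_j=\sqrt{c_j/\beta_j},\qquad\tau=\frac{\beta_0}{\beta_0-t},
$$
where $t$ is a variable and the square roots are chosen arbitrarily. The matrix $\Gamma$ is invertible by Cauchy's determinant formula. For $u\in\mathbb C^k$, put $y=\Gamma^{-1}(u_1^2-t,\dots,u_k^2-t)^T$. Consider the $k$ cubic equations
\begin{equation}\label{system}
y_ju_j=\kappa_j\sum_{i=1}^k(\Gamma_{ij}+\tau)\kappa_iu_i,\qquad j=1,\dots,k,
\end{equation}
and, with $c=(c_1,\dots,c_k)^T$, the function
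$$
W(u)=1+c^T\Gamma c+t^2-2c_0-2t\sum_jy_j-y^T\Gamma y.
$$
The nonzero solutions come in pairs $\pm u$, on which $W$ is well defined.

\begin{lem}\label{critical}
If $b=A/A^\#$ is optimal and has degree $k$, then $\Pi(r)=W(u)$ for some nonzero solution of (\ref{system}) with $t=1/b(0)$.
\end{lem}

\begin{proof}
Let $w_j=b(\rho_j)$ for $0\le j\le k$, and let $y_j=c_jw_j$ for $j\ge1$. By (\ref{J}), $J(b)$ is given by the expression for $W$, and
\begin{equation}\label{gradient}
U_b(\rho_j)=t+(\Gamma y)_j,\qquad\partial J/\partial w_j=-2c_jU_b(\rho_j),\qquad j\ge1.
\end{equation}
Put $v_j=A^\#(\rho_j)/(\beta_jQ(\rho_j))\ne0$. Expanding $A^\#/(Q\Psi)$ in partial fractions and replacing $z$ by $1/z$ gives $A/Q=\sum_{i=0}^kv_i/(1-\rho_iz)$. Evaluating at $\rho_j$, we get
\begin{equation}\label{eigen}
\beta_jw_jv_j=\sum_{i=0}^k\frac{v_i}{1-\rho_i\rho_j},\qquad j=0,\dots,k.
\end{equation}

Let $\dot A$ be a complex polynomial of degree less than $k$, and use dots for derivatives in the direction $\dot A$. Differentiate (\ref{eigen}), multiply by $v_j$ and sum over $j$. By symmetry the terms in $\dot v$ cancel, leaving
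\begin{equation}\label{tangent}
\sum_{j=0}^k\beta_jv_j^2\dot w_j=0.
\end{equation}
If $\dot w=0$, then $f=\dot AA^\#-A\dot A^\#$ vanishes at $\rho_0,\dots,\rho_k$. As $z^{2k}f(1/z)=-f(z)$, it also vanishes at $1/\rho_1,\dots,1/\rho_k$, and so $f=0$. Since $A$ and $A^\#$ are coprime, this forces $\dot A=0$. Hence $\dot w$ ranges over the whole hyperplane (\ref{tangent}).

Optimality with $w_0$ fixed now gives a constant $\mu$ such that
$$
c_jU_b(\rho_j)=\mu\beta_jv_j^2,\qquad j\ge1.
$$
By Lemma~\ref{reduction}, $\mu\ne0$. Set $u_j=\sqrt\mu\,v_j/\kappa_j$. Then $u_j^2=t+(\Gamma y)_j$ by (\ref{gradient}). The equation $j=0$ of (\ref{eigen}) yields $\sum_{i\ge0}v_i=\tau\sum_{i\ge1}v_i$. The remaining equations, multiplied by $\sqrt\mu\,\kappa_j$, then become (\ref{system}).
\end{proof}

Let $d_k=(3^k-1)/2$.

\begin{lem}\label{symmetric}
For generic $(\rho,\kappa)\in\mathbb C^{2k}$ and all but finitely many $t$, the system (\ref{system}) has exactly $d_k$ pairs of nonzero solutions, and $W$ takes distinct values on them. As $t$ varies, their monodromy group is $S_{d_k}$.
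\end{lem}

\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

\begin{thm}\label{deg}
Let $H$ be generic in $\A(k,k)$. On any interval where an optimal Blaschke product has degree $k$, the function $\Pi(r)$ is piecewise algebraic of degree exactly $(3^k-1)/2$, with the full symmetric group as its monodromy group. Such an interval exists for all channels in a nonempty open subset of $\A(k,k)$.

For $k\ge3$, no germ of $P_{FB}$ at the corresponding rates can be obtained by quadratures together with the solution of algebraic equations of degree less than $(3^k-1)/2$.
\end{thm}

\begin{proof}
The $2k$ coefficients of $H$ are rational functions of $(\rho,\kappa)$, so $(\rho,\kappa)$ is generic. By Lemma~\ref{critical}, on each subinterval where $\Pi$ is analytic it coincides with a branch of $W$ at $t=1/r$ or at $t=-1/r$. Lemma~\ref{symmetric} gives the degree and the group. Lemma~\ref{open} with $H_0=1/(1+z^k/5)$ gives the open set, and Theorem~\ref{liouville} gives the last claim.
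\end{proof}

\begin{rem}
Theorem~\ref{deg} shows that exponential degree is a property of the capacity itself, so no reformulation of the polynomial system in~\cite{lh} can avoid it. The theorem says nothing against numerical approximation by the convex programs of~\cite{ga,skh}. Special channels of high order can also have closed forms.

Our results do not exclude formulas involving definite integrals, or every representation of $(P,C_{FB})$ by an auxiliary parameter. The analogue of the water level, $\lambda=\frac12P_{FB}'(R)$, already fails as such a parameter for $H=1/(1+\beta z)$ with $\beta\ne0$. There $\lambda=-x\Phi_1'(x)/2$ has degree five, with poles of orders two and three, so its inverse has monodromy group $S_5$.
\end{rem}

\section{Examples}\label{examples}

At $a=\mp(1+x)$, the product of degree two degenerates to one of degree one with zero $\pm x$. So for every channel in $\A(2,2)$,
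$$
P_{FB}(R)=\min_{x=\pm e^{-R}}\ \min_{|a|\le1+x}\Phi_2(a,x).
$$
The inner minimum is attained at an endpoint or at a root of $E$, which has degree at most four.

\begin{exmp}[Second-order moving average]
Let $H=1+h_1z+h_2z^2$ with $h_2\ne0$; note that $|h_2|<1$. From (\ref{J}),
\begin{align*}
\Phi_2(a,x)={}&(1-x^2)\left[(1/x-h_2)^2+h_1^2\right]\\
&+\frac{1-x}x\left[h_2\big(2-x(1-x)h_2\big)a^2-2h_1(1+h_2x^2)a\right].
\end{align*}
This is convex in $a$ if $xh_2>0$ and concave otherwise. Let $x=\operatorname{sgn}(h_2)e^{-R}$. If
$$
|h_1|(1+h_2x^2)\le|h_2|(1+x)\big(2-x(1-x)h_2\big),
$$
then
$$
P_{FB}(R)=(1-x^2)\left[(1/x-h_2)^2+h_1^2\right]-\frac{(1-x)h_1^2(1+h_2x^2)^2}{xh_2\big(2-x(1-x)h_2\big)}.
$$
Otherwise a first-order scheme is optimal, and $P_{FB}(R)=\min\{\Phi_1(x),\Phi_1(-x)\}$.
\end{exmp}

\begin{exmp}[Autoregressive noise]
Let $H=1/Q$, and let $m_0+m_1z$ be the remainder of $zQ$ modulo $z^2+az+x$. With $\Delta=m_0^2-am_0m_1+xm_1^2=xD$, we have $e_0=(m_0-am_1)/\Delta$ and $e_1=-m_1/\Delta$. Thus
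\begin{equation}\label{ar}
\Phi_2(a,x)=\frac{(1-x)\left[(1+x)(m_0^2+m_1^2)-2am_0m_1\right]}{\Delta^2}.
\end{equation}
For $Q=1+q_1z+q_2z^2$, we have $m_0=x(q_2a-q_1)$ and $m_1=1-q_1a+q_2(a^2-x)$, and the critical points of (\ref{ar}) are found by radicals. One more autoregressive coefficient turns the quartic into the unsolvable equation of degree seven in Lemma~\ref{three}.
\end{exmp}

\section*{Appendices}
\appendix

\section{Proof of Lemma~\ref{three}}\label{appA}

In each case we exhibit a separable specialization of $E$ that attains the degree bound of Lemma~\ref{count}, and we apply Lemma~\ref{galois}. Since $E$ is a polynomial, the specialized parameters need not describe a channel or a rate. We take $x=-1$. Then $1/z\equiv z+a$ modulo $A$, and (\ref{phi2}) becomes
$$
\Phi_2=4ae_1(e_0-ae_1).
$$

\emph{The order $(3,0)$.} Take $Q=1+4z-z^3$. In (\ref{ar}),
$$
m_0=3-a^2,\qquad m_1=1-2a+a^3,\qquad\Delta=8+a-4a^2-a^3,
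$$
and $\Phi_2=-4am_0m_1/\Delta^2$. Differentiating gives
$$
E/4=8a^7+6a^6-51a^5-18a^4+126a^3+12a^2-99a+24.
$$
This polynomial is irreducible by Eisenstein's criterion at $3$. So $\mathcal G$ is transitive of prime degree, and hence primitive.

The values at $a=-2,-1,0,1,2$ are $-34,40,24,8,370$, and the derivatives at $-1$ and $2$ are $92$ and $1541$. Modulo $5$ there are therefore exactly two roots in $\mathbb F_5$, both simple. By Hensel's lemma, exactly two of the seven roots lie in $\mathbb Q_5$. Thus $\mathcal G$ has a nonidentity element fixing two points.

\emph{The order $(2,3)$.} Take $H=1+hz+2z^2/(1+z^2)$, with $h$ an indeterminate. Here $D=a^2+4$ and $z/(1+z^2)\equiv(a+2z)/D$. So $e_1=1+4/D$ and $e_0-ae_1=h-2a/D$, which give
$$
\frac{\Phi_2}4=\frac{ha(a^2+8)}{a^2+4}-2+\frac{32}{(a^2+4)^2},\qquad
\frac E4=h(a^2+4)(a^4+4a^2+32)-128a.
$$
The equation $E=0$ expresses $h$ as a rational function of $a$ of degree six, with a simple zero at $0$ and a zero of order five at infinity. The Galois group over $\mathbb C(h)$ is therefore transitive and contains a $5$-cycle. So $\mathcal G$ is doubly transitive, hence primitive, and its degree is not a prime power.

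\emph{The order $(0,4)$.} Take $H=1+hz+z^2-z^4$. Then $e_0=h+2a$ and $e_1=1-a^2$, so
$$
\Phi_2/4=h(a-a^3)+a^2-a^6,\qquad E/4=h(1-3a^2)+2a-6a^5.
$$
Now $h$ is a rational function of $a$ of degree five, with poles of orders $3,1,1$. So $\mathcal G$ is transitive of prime degree and contains a $3$-cycle, which fixes two points.

In all three cases, Lemma~\ref{galois} iii) excludes a nontrivial solvable normal subgroup. \qed

\section{Proof of Lemma~\ref{symmetric}}\label{appB}

We follow the classical strategy of proving double transitivity and finding a transposition; see Harris~\cite{ha}. Regard $(\rho,\kappa,t)$ as free complex parameters, with the $\rho_j$ nonzero and distinct, $\rho_i\rho_j\ne1$, and $t\ne0,\beta_0$. Put $c_j=\beta_j\kappa_j^2$ and $c_0=1-\sum_{j\ge1}c_j$.

Call a parameter point \emph{regular} if (\ref{system}) has $3^k$ nonsingular solutions. By B\'ezout's inequality, there are then no other solutions. The regular points form a constructible set that is open by the implicit function theorem, so this set is Zariski open. The pairs of nonzero solutions form a covering of degree $d_k$ over it. Let $\mathcal G_k$ be the monodromy group of this covering.

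\emph{Step 1: the solutions at $\kappa=0$.} The equations read $y_ju_j=0$. For $Z\subset\{1,\dots,k\}$, impose $u_j=0$ for $j\in Z$ and $y_j=0$ for $j\notin Z$. The function $U(z)=t+\sum_jy_j\rho_jz/(1-\rho_jz)$ satisfies $U(\rho_j)=u_j^2$, so it must equal
\begin{equation}\label{UZ}
U_Z(z)=t\prod_{j\in Z}\frac{1-z/\rho_j}{1-\rho_jz}.
\end{equation}
Hence $u_j=\pm\sqrt{U_Z(\rho_j)}\ne0$ for $j\notin Z$. In total there are $\sum_Z2^{k-|Z|}=3^k$ distinct solutions, and by B\'ezout's inequality all are nonsingular. So the locus $\kappa=0$, which is connected, consists of regular points. Over it, let $\mathbf e_j$ denote the unique pair whose only nonzero coordinate is $u_j$.

We now prove that $\mathcal G_k=S_{d_k}$ by induction. The case $k=1$ is trivial, so let $k\ge2$.

\emph{Step 2: a degeneration.} Put $\eta=1/\Gamma_{kk}$, $y_k=\eta\hat y$ and $\kappa_k=\eta\hat\kappa$, and divide the last equation of (\ref{system}) by $\eta$. The relations between $u$ and $y$ become
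$$
u_j^2=t+\sum_{i<k}\Gamma_{ij}y_i+\eta\Gamma_{jk}\hat y\quad(j<k),\qquad
u_k^2=t+\sum_{i<k}\Gamma_{ik}y_i+\hat y.
$$
They remain uniquely solvable at $\rho_k=-1$, where $\eta=0$, so the system extends holomorphically to that hyperplane. There $\beta_0=\prod_{j<k}(-\rho_j)$, and the first $k-1$ equations are exactly the system of order $k-1$ for $u'=(u_1,\dots,u_{k-1})$. The last equation is
\begin{equation}\label{last}
u_k^3-(\nu+\hat\kappa^2)u_k=\hat\kappa m,
\end{equation}
where
$$
\nu=t+\sum_{i<k}\Gamma_{ik}y_i,\qquad m=\sum_{i<k}(\Gamma_{ik}+\tau)\kappa_iu_i.
$$
Thus three pairs lie over each pair $\pm u'\ne0$, and one further pair lies over $u'=0$.

When $\kappa_1=\dots=\kappa_{k-1}=0$, we have $m=0$ and, by (\ref{UZ}),
\begin{equation}\label{nu}
\nu=U_Z(-1)=t\prod_{j\in Z}\rho_j^{-1}\ne0,\qquad Z\subset\{1,\dots,k-1\}.
\end{equation}
If also $\hat\kappa=0$, the point is regular and the further pair is the limit of $\mathbf e_k$. Loops of regular points in the hyperplane $\rho_k=-1$ can be pushed off it, so the permutations they induce belong to $\mathcal G_k$.

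\emph{Step 3: transpositions.} Stay in this hyperplane. Fix generic $\rho_1,\dots,\rho_{k-1}$, $\hat\kappa$ and $\xi_1,\dots,\xi_{k-1}$. Put $\kappa_i=\varepsilon^3\xi_i$ for $i<k$, and let $t$ range over a small disk centered at $t_0=-\hat\kappa^2$. For small $\varepsilon$, the solutions $u'$ are holomorphic on this disk and are close to those of Step 1.

If $Z\ne\emptyset$, then by (\ref{nu}) the coefficient $\nu+\hat\kappa^2$ stays away from zero, while $m\to0$. So (\ref{last}) has no branch point in the disk. If $Z=\emptyset$, then $u_i=\sigma_i\sqrt t+O(\varepsilon^6)$ for some signs $\sigma_i$, and $\nu=t+O(\varepsilon^6)$. After the substitutions $t=t_0+\varepsilon^2T$ and $u_k=\varepsilon V$, equation (\ref{last}) divided by $\varepsilon^3$ converges to
$$
V^3-TV=\ell_\sigma,\qquad
\ell_\sigma=\hat\kappa\sqrt{t_0}\sum_{i<k}\big(\Gamma_{ik}+\tau(t_0)\big)\xi_i\sigma_i.
$$
By genericity, the numbers $\ell_\sigma^2$ are nonzero and differ for different pairs $\pm\sigma$. Each limiting cubic is irreducible and has three simple finite branch points, given by $4T^3=27\ell_\sigma^2$. Its monodromy group is therefore $S_3$, and different pairs $\pm\sigma$ have disjoint sets of finite branch points.

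It follows that, for small $\varepsilon$, loops in $t$ alone realize every permutation of the three pairs over one chosen $\pm u'$ while fixing all other pairs. These loops induce the same permutations for all nearby values of the remaining parameters.

\emph{Step 4: double transitivity.} By induction, loops in the parameters of order $k-1$ act transitively on the pairs $\pm u'\ne0$. They can be perturbed to avoid the discriminant of (\ref{last}). Together with Step 3, this shows that loops in the hyperplane act transitively on the $3d_{k-1}=d_k-1$ pairs with $u'\ne0$. They fix the remaining pair.

Hence the stabilizer of $\mathbf e_k$ in $\mathcal G_k$ is transitive on all other pairs. The system is symmetric under relabeling of the indices, so the same holds for $\mathbf e_1$. As $d_k\ge4$, the group $\mathcal G_k$ is doubly transitive. It contains a transposition, and so $\mathcal G_k=S_{d_k}$.

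\emph{Step 5: conclusion.} For generic $(\rho,\kappa)$, the monodromy group in $t$ alone is a normal subgroup of $\mathcal G_k$ that does not depend on the generic point, as in Lemma~\ref{galois} ii). By Step 3 and the density of generic points, it contains a transposition. So it is all of $S_{d_k}$.

Finally, by double transitivity the branches of $W$ are either all distinct or all identical. At $\kappa=0$ we have $y^T\Gamma y=-t\sum_jy_j$ and $t-\sum_jy_j=U_Z(\infty)$, which give
$$
W=t^2\prod_{j\in Z}\rho_j^{-2}-1.
$$
For $k\ge2$, the sets $Z=\emptyset$ and $Z=\{1\}$ give nonzero solutions with different values of $W$. The branches are therefore distinct. \qed

\end{document}
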